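# Symmetry of the Lowest States of Lithium and of Two-Electron Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of the neutral lithium atom, described by the nonrelativistic Schrödinger equation, is a ${}^2S$ state: it is spherically symmetric, has spin $1/2$, and is unique up to the orientation of the spin. For three electrons this was known when the nuclear charge is sufficiently large. Our proof compares all energies with that of the exact $\mathrm{Li}^+$ ion and needs no computer. We also prove a nonperturbative form of Hund's first rule: for two electrons in a potential with a mirror plane, the lowest state which is odd under the mirror is a triplet, whatever the strength of the repulsion.

## Introduction

The periodic table assigns to lithium the configuration $1s^22s$ and the term ${}^2S$. The Schrödinger equation has no configurations, but the term has an exact meaning: it describes how space and spin rotations act on the ground state eigenspace. With one or two electrons this action is given by the Perron–Frobenius theorem. With three electrons the Pauli principle forces the wavefunction to change sign, and the ordering theorem of Lieb and Mattis [10] is only available for one-dimensional or separable problems. Moreover, $1s^22s$ and $1s^22p$ have the same energy when the repulsion is switched off. Their order is decided by the interaction alone.

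Friesecke and Goddard [5] determined the ground state terms for $3\le N\le10$ electrons when the nuclear charge $Z$ is large enough. Their argument is perturbative and does not reach neutral atoms. In rigorous derivations of the van der Waals law, the irreducibility of ground state eigenspaces appears as an assumption [1,2].

The answer for lithium is not in doubt numerically [15]. Variational calculations, however, only give upper bounds, and cannot exclude a lower state of another symmetry. Lower bounds for $S$ states have been computed by machine with intermediate Hamiltonians [14], and very precise bounds of Temple type are available once information on the higher levels is supplied [13]. To our knowledge, the symmetry and the multiplicity of the ground state have not been proved for any neutral atom beyond helium.

In this paper we settle the case of lithium. Our estimates bear on binding energies, measured from the exact energy of $\mathrm{Li}^+$, which we never need to know precisely. They are collected in the following table (in Hartree). The last column is only given for comparison.

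| State | Binding energy, as proved here | Numerical value |
|---|---|---|
| ground state | $>0.18$ (Proposition 6) | $0.198$ |
| any state which is not spherically symmetric | $\le0.18$ (Proposition 8) | $0.130$ or less |
| any excited spherically symmetric state | $\le0.18$ (Proposition 9) | $0.074$ or less |

The main difficulty is that the correlation energy of the core is comparable to the distance between these levels. We therefore bound the repulsion from below in a way which leaves the two-electron ground state unchanged. Virtual excitations of the core then produce an exchange term. This term has a favorable sign and can be dropped, which leaves a one-electron problem (Theorem 7).

Several ingredients are classical. Lower bounds on the repulsion by projection go back to Bazley [3], and were used by Hill [6] to count the bound states of $\mathrm H^-$. A rank-one interaction preserving a two-body bound state is known in nuclear physics as the unitary pole approximation [4]. We also use the Schrödinger inequality for the density [7] and the fixed-node principle [8]. The closest recent work is Liang's proof that $\mathrm{He}^-$ is not bound [11]. It also reduces a three-electron problem to a one-electron inequality by completing a square relative to the exact core. The question and the decomposition there are different, and we use none of its estimates.

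We begin with two electrons, where splitting the wavefunction under a reflection gives a complete answer without any estimate. Hund's rule is classical when the singlet and the triplet are built from the same orbitals [9]. We have not found Theorem 1, which concerns exact eigenfunctions, in the literature.

## Notation

We use atomic units, and write $A[\xi]=\langle\xi,A\xi\rangle$ for the quadratic form of an operator $A$. The group $O(3)$ acts on the space variables only. We denote by $z(x)$ the third coordinate of $x\in\mathbb R^3$, and by $\sigma$ the reflection which changes its sign. A wavefunction is *odd* if it changes sign when $\sigma$ is applied to all the electrons. We write $P_{ij}$ for the exchange of electrons $i$ and $j$, and $W_{ij}=|x_i-x_j|^{-1}$.

We repeatedly use that, for a positive function $W$,
$$W[\xi]\ge2\operatorname{Re}\langle\xi,\eta\rangle-W^{-1}[\eta].\tag{1}$$
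The elementary integrals which we need are listed in Appendix A.

## 1. Atoms and molecules with two electrons

Consider on $L^2(\mathbb R^6)$ the operator
$$H^{v,w}=-\tfrac12(\Delta_1+\Delta_2)+v(x_1)+v(x_2)+w(|x_1-x_2|).$$
We assume that $v$ and $w(|\cdot|)$ are real and belong to $L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$, and that $v$ is locally bounded outside a finite set. Symmetric functions describe singlets and antisymmetric functions describe triplets.

**Theorem 1 (Hund's rule for odd states).** *Assume that $v\circ\sigma=v$ and that $w$ is strictly decreasing. If the bottom of the spectrum of $H^{v,w}$ on odd functions is an eigenvalue, then it is simple in this sector and its eigenfunction is a triplet.*

*Proof.* Any odd function can be written $\psi=\psi_1+\psi_2$, where $\psi_j$ is odd under $x_j\mapsto\sigma x_j$ and even under the reflection of the other variable. We restrict both parts to $\Omega=\{z(x_1)>0,\ z(x_2)>0\}$ and set
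$$w_\pm=\tfrac12\big(w(|x_1-x_2|)\pm w(|x_1-\sigma x_2|)\big),\qquad V=v(x_1)+v(x_2)+w_+.$$
Note that $w_->0$ on $\Omega$. For real $\psi$ we have $\|\psi\|^2=4\int_\Omega(\psi_1^2+\psi_2^2)$ and
$$\tfrac14H^{v,w}[\psi]=\sum_{j=1}^2\int_\Omega\big(\tfrac12|\nabla\psi_j|^2+V\psi_j^2\big)+2\int_\Omega w_-\psi_1\psi_2 .$$
The admissible pairs are those in $H^1(\Omega)^2$ with $\psi_j=0$ on $\{z(x_j)=0\}$.

Let $(\psi_1,\psi_2)$ be a real minimizer, of energy $\lambda$. Then $(|\psi_1|,-|\psi_2|)$ is also a minimizer, and $\psi_1\psi_2\le0$. Its Euler–Lagrange equations are
$$(-\tfrac12\Delta+V-\lambda)|\psi_1|=w_-|\psi_2|,\qquad(-\tfrac12\Delta+V-\lambda)|\psi_2|=w_-|\psi_1| .$$
Hence neither function vanishes identically. Removing from $\Omega$ the singularities of the potentials, which have codimension three, leaves a connected open set. There $\psi_1$ and $\psi_2$ are continuous, and $|\psi_1|,|\psi_2|>0$ by the strong maximum principle. So they have constant and opposite signs.

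Two such pairs cannot be orthogonal, which proves simplicity. Exchanging the electrons reverses the pattern of signs, so the eigenfunction is antisymmetric. ∎

**Corollary 2 (Helium-like atoms).** *For a two-electron atom with $Z>1$, the lowest level of angular momentum $L\ge1$ consists of a single term with $L\geq1$, which is a ${}^3P$ term of parity $-1$. In particular it lies strictly below every singlet with $L\ge1$.*

*Proof.* Take the product of the $1s$ orbital of charge $Z$ and the $2p_z$ orbital of charge $Z-1$. It is odd, and its energy is at most $-Z^2/2-(Z-1)^2/8$ by Newton's theorem. This is below the essential spectrum, so Theorem 1 applies. An irreducible representation of $O(3)$ of angular momentum $L$ contains $L$ independent odd vectors if its parity is $(-1)^L$, and $L+1$ otherwise. Two-electron functions with $L=0$ depend only on distances, and are not odd. Simplicity therefore leaves only $L=1$ with parity $-1$. ∎

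*Remark.* Theorem 1 also applies to the mirror planes of $\mathrm H_2$, at every internuclear distance. The signs of $z(x_1)$ and $z(x_2)$ play the role of the embedded Ising variables of Wolff [17].

## 2. The lithium atom

From now on $Z=3$. Let $h=-\Delta/2-3/|x|$, with eigenvalues $-9/(2j^2)$. We denote by $\varphi_j$ its real normalized $s$ orbitals, and write $\varphi=\varphi_1$. The Hamiltonian is
$$H=H_0+W_{12}+W_{13}+W_{23},\qquad H_0=h_1+h_2+h_3,$$
acting on $\bigwedge^3L^2(\mathbb R^3,\mathbb C^2)$. Let $E_2$ be the ground state energy of $h_1+h_2+W_{12}$.

We use two standard facts [16,18]. First, the essential spectrum of $H$ is $[E_2,\infty)$. Second, $E_2$ is a simple eigenvalue on $L^2(\mathbb R^6)$, with a normalized eigenfunction $\Phi>0$ in $H^2(\mathbb R^6)$, which is symmetric and $O(3)$-invariant. We set
$$b=\tfrac9{50},\qquad E=E_2-b .$$

**Theorem 3 (The ground state of lithium).** *The operator $H$ has exactly one eigenvalue below $E$, and*
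$$\boxed{\dim\operatorname{Ran}\mathbf 1_{(-\infty,E)}(H)=2.}$$
*The corresponding eigenfunctions are $O(3)$-invariant and have total spin $1/2$.*

The proof occupies the rest of the paper. It relies on two explicit one-dimensional inequalities, (6) and (12) below, which are verified in Section 3.

### 2.1. Study of the core

Let $K=h_1+h_2-E_2$ and $W=W_{12}$, so that $W\Phi=-K\Phi$. The trial function $e^{-43(|x_1|+|x_2|)/16}$ gives
$$E_2\le-(43/16)^2<-65/9 .$$
With $d=E_2+9$, we deduce that
$$K\,\varphi\otimes\varphi=-d\,\varphi\otimes\varphi,\qquad d<\tfrac{16}9,\qquad K\ge\tfrac{115}{72}>1.597\ \text{ on }(\varphi\otimes\varphi)^\perp.\tag{2}$$

**Lemma 4 (Excited components of the core).** *Let $c=\langle\varphi\otimes\varphi,\Phi\rangle$, and let $\Phi_{\rm oo}$ be the component of $\Phi$ which is odd in each variable separately. Then*
$$K[\Phi-c\,\varphi\otimes\varphi]\le0.126\,c^2,\qquad1-c^2\le0.08,\qquad\|\Phi_{\rm oo}\|^2\le0.0088 .$$

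*Proof.* The equation for $\Phi$ gives
$$\langle\varphi\otimes\varphi,W\Phi\rangle=dc,\qquad K[\Phi-c\,\varphi\otimes\varphi]=dc^2-W[\Phi].$$
We apply (1) with $\eta=\frac c2\big(W+\frac{48}{35}\big)\varphi\otimes\varphi$. By (A3),
$$W[\Phi]\ge c^2\Big(d+\frac{48}{35}\Big)-\frac{c^2}4\Big(\frac{15}8+3\cdot\frac{48}{35}\Big)=c^2\Big(d-\frac{141}{1120}\Big).$$
This proves the first bound, and the second follows from (2).

By rotation invariance, $\Phi=\sum_l\Phi^{(l)}$, where $\Phi^{(l)}$ is a function of $|x_1|,|x_2|$ multiplied by $\sum_mY_{lm}(\hat x_1)Y_{lm}(\hat x_2)$, with real spherical harmonics. Exactly $l$ of these $2l+1$ harmonics are odd. For $l\ge1$, on the space where both electrons have angular momentum $l$, we have
$$K\ge\frac{65}9-\frac9{(l+1)^2}\ge\frac{130}9\,\frac l{2l+1}.$$
The last inequality is equivalent to $65(l+1)^2\ge81(2l+1)$. Since $K[\Phi^{(0)}-c\,\varphi\otimes\varphi]\ge0$, summing over $l$ yields $\frac{130}9\|\Phi_{\rm oo}\|^2\le0.126$. ∎

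Next we control the size of the core. Let $\rho(x)=\int\Phi(x,y)^2dy$ and $u(r)=r\sqrt{4\pi\rho(r)}$, so that $\int_0^\infty u^2=1$. We set
$$\kappa=\tfrac73,\qquad r_0=\tfrac1{32},\qquad u_*(r)=(r-r_0)e^{-\kappa r}.$$

**Lemma 5 (Comparison for the density).** *The function $u/u_*$ is nonincreasing on $(r_0,\infty)$. If $q\le0$ on $[0,s_0]$ and $q\ge0$ on $[s_0,\infty)$ for some $s_0>r_0$, then*
$$\int_0^\infty q\,u^2\le\frac{u(s_0)^2}{u_*(s_0)^2}\int_{r_0}^\infty q\,u_*^2 .\tag{3}$$
*In particular $m:=\int|x|^2\rho(x)\,dx\le0.593$.*

*Proof.* Fix $x$ and let $r=|x|$. By (A1) and (A3), the quantity $\int|x-y|\varphi(y)^2dy$ is nondecreasing in $r$ and at most $r+1/(9r)$. Its inverse is therefore at least
$$U(r):=\min\Big\{\sqrt2,\frac2{3r}\Big\}.$$
Let $p=|\varphi\rangle\langle\varphi|$. The Cauchy–Schwarz inequality gives $|x-\cdot|^{-1}\ge U(r)p$, while $h+\frac92\ge\frac{27}8(1-p)$. Thus
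$$h+|x-\cdot|^{-1}\ge-\tfrac92+U(r).$$

As in [7], we use Kato's inequality $\sqrt\rho\,\Delta\sqrt\rho\ge\int\Phi\,\Delta_x\Phi\,dy$. Since $E_2+\frac92\le-\kappa^2/2$, the equation for $\Phi$ gives, in the sense of distributions,
$$u''\ge\Big(\kappa^2-\frac6r+2U\Big)u .$$
On the other hand $u_*''=\big(\kappa^2-2\kappa/(r-r_0)\big)u_*$. We claim that
$$\frac{\kappa r}{r-r_0}+rU(r)\ge3\qquad\text{for }r>r_0.$$
This is clear when $U=2/(3r)$. When $U=\sqrt2$, the left side equals
$$\frac73+\frac7{96(r-r_0)}+\sqrt2(r-r_0)+\frac{\sqrt2}{32}\ \ge\ \frac73+2\Big(\frac{7\sqrt2}{96}\Big)^{1/2}+\frac{\sqrt2}{32}>3.01 .$$
Hence $u'u_*-uu_*'$ is nondecreasing on $(r_0,\infty)$. It is integrable because $u,u_*\in H^1$, so it is nonpositive. This proves the monotonicity, from which (3) follows by splitting the integral at $s_0$.

The second moment of the probability measure proportional to $u_*^2$ on $(r_0,\infty)$ is
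$$m_*=\tfrac{27}{49}+\tfrac97r_0+r_0^2<0.593 .$$
Taking $q(r)=r^2-m_*$ in (3) gives $m\le m_*$. ∎

### 2.2. An upper bound on the energy

Let $\chi(r)=(r-\frac12)e^{-2r/3}$ and
$$J(s,r)=\begin{cases}\chi(r)-\chi(s)e^{-\kappa(r-s)}&\text{for }r>s,\\0&\text{for }r\le s.\end{cases}$$
We introduce
$$\mathcal E(s)=\int_s^\infty\Big(\tfrac12(\partial_rJ)^2+\tfrac12(\partial_sJ)^2+\big(b-\tfrac1r\big)J^2\Big)r^2dr,\tag{4}$$
$$Q(s)=0.59s^4+0.42s^3+0.02s^2-0.25s-0.21 .\tag{5}$$
The first inequality to be verified in Section 3 is
$$\mathcal E(s)\le e^{-4s/3}Q(s)\quad(s\ge0),\qquad\int_{r_0}^\infty Q(s)(s-r_0)^2e^{-6s}ds<0.\tag{6}$$

**Proposition 6 (Binding of the third electron).** *We have $\inf\operatorname{spec}H<E$.*

*Proof.* The function $\psi=\Phi(x_1,x_2)J(|x_1|,|x_3|)$ belongs to $H^1(\mathbb R^9)$. We give spin up to electrons 1 and 3 and spin down to electron 2. Then $\psi-P_{13}\psi$ is an admissible spatial wavefunction. Its two terms have disjoint supports up to a null set, so it has the same Rayleigh quotient as $\psi$.

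The equation for $\Phi$ gives
$$(H-E)[\psi]=\int\Phi^2\Big(\tfrac12|\nabla_1J|^2+\tfrac12|\nabla_3J|^2+\Big(b-\frac3{|x_3|}+W_{13}+W_{23}\Big)J^2\Big).$$
By Newton's theorem, the average of $W_{13}+W_{23}$ over the direction of $x_3$ is at most $2/|x_3|$. Therefore
$$(H-E)[\psi]\le4\pi\int_0^\infty\mathcal E\,u^2\le4\pi\int_0^\infty e^{-4s/3}Q(s)u(s)^2ds .$$
By Descartes' rule of signs $Q$ has a single positive root, which exceeds $1/2$ because $Q(1/2)<0$. The right side is thus negative by (3) and (6). ∎

### 2.3. Reduction to one electron

In this subsection $\pi$ denotes one of the following two projections of $L^2(\mathbb R^3)$, acting trivially on the spin:

- the projection on functions which are even under $\sigma$;
- the projection $|\varphi\rangle\langle\varphi|$.

Both commute with $h$ and leave $\varphi$ fixed. We write $\pi'=1-\pi$ and
$$\Phi_0=(\pi\otimes\pi)\Phi,\qquad\Phi_1=\Phi-\Phi_0,\qquad n=\|\Phi_0\|^2,$$
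$$\gamma_0(x,y)=\int\Phi_0(x,x')\Phi_0(y,x')\,dx',\qquad\rho_0(x)=\gamma_0(x,x).$$
A hat on a two-electron function means multiplication by the normalized spin singlet.

On $\operatorname{Ran}\pi'$, the operator $t=h+b$ satisfies $t\ge-\frac98+b=-0.945$. Since $\Phi_1\perp\varphi\otimes\varphi$, by (2) we may define
$$\ell(\tau)=\tau\,\big\langle\Phi_1,K(K+\tau)^{-1}\Phi_1\big\rangle\qquad\text{for }\tau\ge-0.945 .$$
Finally, for a spinor $g$ we set
$$D(g)=2\iint\rho_0(y)|x-y|\,|g(x)|^2dx\,dy-\iint\gamma_0(x,y)|x-y|\;\overline{g(x)}\cdot g(y)\,dx\,dy .$$

**Theorem 7 (One-electron lower bound).** *Let $\Psi\in H^1$ be antisymmetric, with $\pi_1\pi_2\pi_3\Psi=0$. Define $f\in H^1\cap\operatorname{Ran}\pi'$ by the orthogonal decomposition*
$$F:=\sqrt3\,\pi_1\pi_2\pi_3'\Psi=\hat\Phi_0\otimes f+F_\perp,\qquad F_\perp\perp\hat\Phi_0\otimes L^2(\mathbb R^3,\mathbb C^2).$$
*Then, for every $g\in\operatorname{Ran}\pi'$ such that $|x|^{1/2}g\in L^2$,*
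$$\boxed{(H-E)[\Psi]\ge\big(nt+\ell(t)\big)[f]+4n\operatorname{Re}\langle f,g\rangle-D(g).}\tag{7}$$

*Proof.* Let $\Pi$ be the projection on states having at least two electrons in $\operatorname{Ran}\pi'$, and let $T=\Pi\Psi$. The projections commute with $H_0$, and $H_0-E=K+t$, with $t$ acting on the third electron. By antisymmetry,
$$(H-E)[\Psi]=(K+t)[F]+(H_0-E)[T]+3W_{12}[\pi_3'\Psi]+3W_{13}[\pi_2\Psi].\tag{8}$$
In the third term the interacting pair will play the role of the core. The fourth term will screen the nucleus.

*Step 1: screening.* The function $G=(1-P_{13})(\hat\Phi_0\otimes g)$ satisfies $\pi_2G=G$, and
$$\langle\sqrt3\,\Psi,G\rangle=2\langle F,\hat\Phi_0\otimes g\rangle=2n\langle f,g\rangle .$$
Moreover $W_{13}^{-1}[G]=D(g)$, since summing over the singlet spins produces a factor $1/2$ in the exchange term. Thus (1) gives
$$3W_{13}[\pi_2\Psi]\ge4n\operatorname{Re}\langle f,g\rangle-D(g).\tag{9}$$

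*Step 2: the core.* We use (1) with $\eta=W\hat\Phi\otimes f=-K\hat\Phi\otimes f$. Writing $\xi=K\hat\Phi_1\otimes f\in\operatorname{Ran}\Pi$ and using $-W[\Phi]=K[\Phi_0]+K[\Phi_1]$, we find
$$3W_{12}[\pi_3'\Psi]\ge-2\operatorname{Re}\langle F,K\hat\Phi_0\otimes f\rangle-2\sqrt3\operatorname{Re}\langle T,\xi\rangle+\big(K[\Phi_0]+K[\Phi_1]\big)\|f\|^2.\tag{10}$$

*Step 3: the sign of the exchange term.* On $\operatorname{Ran}\Pi$, with no symmetry imposed, we have $H_0-E\ge-\frac92-\frac94+\frac{65}9>0$. Let $R$ be the inverse of this operator. Since $T$ is antisymmetric, $\xi$ may be replaced in $\langle T,\xi\rangle$ by its antisymmetric part $\frac13(1-P_{13}-P_{23})\xi$. Completing the square gives
$$(H_0-E)[T]-2\sqrt3\operatorname{Re}\langle T,\xi\rangle\ge-\langle\xi,R\xi\rangle+2\langle\xi,RP_{13}\xi\rangle .$$

The last term is nonnegative. Indeed, $R=\int_0^\infty e^{-\theta(H_0-E)}d\theta$, and $e^{-\theta(H_0-E)/2}\xi$ is still a product $a_\theta\otimes f_\theta$ of a two-electron function and an orbital. For any such product, with $X_j$ denoting position and spin,
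$$\langle a_\theta\otimes f_\theta,P_{13}\,a_\theta\otimes f_\theta\rangle=\int\Big|\int\overline{f_\theta(X_1)}\,a_\theta(X_1,X_2)\,dX_1\Big|^2dX_2\ge0 .$$
Since $K-K^2(K+\tau)^{-1}=\tau K(K+\tau)^{-1}$, we obtain
$$(H_0-E)[T]-2\sqrt3\operatorname{Re}\langle T,\xi\rangle+K[\Phi_1]\|f\|^2\ge\ell(t)[f].\tag{11}$$

*Step 4: the remaining terms.* We have
$$(K+t)[F]-2\operatorname{Re}\langle F,K\hat\Phi_0\otimes f\rangle+K[\Phi_0]\|f\|^2=n\,t[f]+(K+t)[F_\perp].$$
The projection of $\widehat{\varphi\otimes\varphi}$ on $\hat\Phi_0^\perp$ has squared norm $1-c^2/n\le0.08$. By (2), on antisymmetric pair states orthogonal to $\hat\Phi_0$ the form of $K$ is therefore at least $1.597-0.08\cdot\frac{27}8>0.945$. Hence $(K+t)[F_\perp]\ge0$. Inserting this and (9)–(11) in (8) gives (7). ∎

### 2.4. Study of the states which are not spherically symmetric

The second inequality to be verified in Section 3 is
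$$-\frac12\frac{d^2}{dr^2}+\frac1{r^2}-\frac3r+\frac{2r}{r^2+0.3}\ \ge\ -0.1682\qquad\text{on }H^1_0(0,\infty).\tag{12}$$

**Proposition 8 (Odd states).** *If $\Psi\in H^1$ is antisymmetric and odd, then $(H-E)[\Psi]\ge0$.*

*Proof.* We take for $\pi$ the projection on even functions, so that $\pi_1\pi_2\pi_3\Psi=0$. As $\Phi$ is invariant under the reflection of both electrons, we have $\Phi_1=\Phi_{\rm oo}$ and
$$\Phi_0(x,y)=\tfrac12\big(\Phi(x,y)+\Phi(x,\sigma y)\big)>0 .$$
Consequently $n\ge0.9912$, $\rho_0\le\rho$, and $0\le\gamma_0(x,y)\le\sqrt{\rho(x)\rho(y)}$. The kernel $\gamma_0$ is even under $\sigma$ in each variable, and $\rho_0(-y)=\rho_0(y)$.

We first estimate $D(g)$ for an odd spinor $g$. Let $r=|x|$. The function $|x-y|-r+\hat x\cdot y$ is nonnegative, and its linear part has zero integral against both $\rho_0$ and $\rho$. By (A1),
$$\int\rho_0(y)\big(|x-y|-r\big)dy\le\int\rho(y)\big(|x-y|-r\big)dy\le\frac m{3r}.$$

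Because $g$ is odd, the kernel $-|x-y|$ in the exchange term may be replaced by
$$k(x,y)=\tfrac12\big(|x-\sigma y|-|x-y|\big),$$
which is symmetric and has the sign of $z(x)z(y)$. We now use
$$2\gamma_0(x,y)|g(x)||g(y)|\le\Big|\frac{z(y)}{z(x)}\Big|\rho(y)|g(x)|^2+\Big|\frac{z(x)}{z(y)}\Big|\rho(x)|g(y)|^2 .$$
The exchange term is then bounded by the expectation in $g$ of the potential
$$\frac1{z(x)}\int k(x,y)z(y)\rho(y)\,dy=-\frac1{z(x)}\int|x-y|\,z(y)\rho(y)\,dy\le\frac m{3r},$$
where the inequality follows from (A2). Altogether,
$$D(g)\le\int\Big(2nr+\frac mr\Big)|g|^2 .$$

We choose $g=2nf/(2nr+m/r)$. Since $m/(2n)\le0.3$ by Lemma 5,
$$4n\operatorname{Re}\langle f,g\rangle-D(g)\ge n\int\frac{2r}{r^2+0.3}|f|^2 .$$

It remains to bound $\ell$. On functions which are odd in each variable we have $K\ge\frac{65}9-\frac94>4.97$. By Lemma 4,
$$\ell(\tau)\ge-0.945\cdot\frac{4.97}{4.025}\cdot0.0088\ge-0.011\,n\qquad\text{for all }\tau\ge-0.945 .$$
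Theorem 7 now gives
$$(H-E)[\Psi]\ge n\Big(h+\frac{2r}{r^2+0.3}+0.169\Big)[f].$$
The odd function $f$ only contains angular momenta $l\ge1$, so the right side is nonnegative by (12). ∎

### 2.5. Study of the spherically symmetric states

We now take $\pi=|\varphi\rangle\langle\varphi|$. Including spin, its range has dimension two. Hence $\pi_1\pi_2\pi_3\Psi=0$ for every antisymmetric $\Psi$. Here $\Phi_0=c\,\varphi\otimes\varphi$ and $n=c^2$. With $f$ as in Theorem 7, we write $f_j=\int\varphi_jf\in\mathbb C^2$.

**Proposition 9 (Symmetric states with no $2s$ component).** *If $\Psi\in H^1$ is antisymmetric and $O(3)$-invariant, and if $f_2=0$, then $(H-E)[\Psi]\ge0$.*

*Proof.* The function $f$ is radial and $f_1=f_2=0$. On such functions, the only negative spectrum of $t$ consists of the eigenvalues $-0.32$ and $-0.10125$, corresponding to $\varphi_3$ and $\varphi_4$. For $\tau\ge0$ we have $\ell(\tau)\ge0$. For $\tau<0$, Lemma 4 and (2) give
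$$\ell(\tau)\ge\frac{0.126\,c^2\,\tau}{1.597+\tau}.$$
Therefore
$$c^{-2}\big(nt+\ell(t)\big)[f]\ge-0.352\,|f_3|^2-0.11\,|f_4|^2.\tag{13}$$

Let $g=g_3\varphi_3+g_4\varphi_4$ with $g_3,g_4\in\mathbb C^2$. By the triangle inequality and (A3), the direct term of $c^{-2}D(g)$ is at most $\int(2|x|+1)|g|^2$.

In the exchange term, $\varphi g$ is radial and has zero integral. The kernel $-|x-y|$ may thus be replaced by the angular average of $|x|+|y|-|x-y|$. By (A1), this average lies between $0$ and $\sqrt{|x||y|}$. The exchange term is then at most
$$\Big(\int|x|^{1/2}\varphi|g|\Big)^2\le\tfrac12\|g\|^2 .$$

By (A3), the expectations of $|x|$ in $\varphi_3$ and $\varphi_4$ are $\frac92$ and $8$. Bessel's inequality gives
$$\langle\varphi_4,|x|\varphi_3\rangle^2\le23-\tfrac{81}4=\tfrac{11}4 .$$
We conclude that
$$c^{-2}D(g)\le10.5|g_3|^2+17.5|g_4|^2+2\sqrt{11}\,|g_3||g_4|\le11.2|g_3|^2+34|g_4|^2 .$$
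With $g_3=2f_3/11.2$ and $g_4=2f_4/34$ we get
$$c^{-2}\big(4n\operatorname{Re}\langle f,g\rangle-D(g)\big)\ge0.357\,|f_3|^2+0.117\,|f_4|^2 .$$
This dominates (13), and the result follows from Theorem 7. ∎

### 2.6. Conclusion

*Proof of Theorem 3.* Let $\mathcal G=\operatorname{Ran}\mathbf 1_{(-\infty,E)}(H)$. This space is finite-dimensional since $E<E_2$, and it is nontrivial by Proposition 6. It is invariant under $O(3)$ and under spin rotations, and $(H-E)[\Psi]<0$ for every nonzero $\Psi\in\mathcal G$.

By Proposition 8, the odd part of any $\Psi\in\mathcal G$ vanishes. The same holds for every plane through the nucleus. As reflections generate $O(3)$, all elements of $\mathcal G$ are $O(3)$-invariant.

Proposition 9 then shows that the linear map $\mathcal G\ni\Psi\mapsto f_2\in\mathbb C^2$ is injective, so $\dim\mathcal G\le2$. Every eigenspace of $H$ contains a multiplet of spin $1/2$ or $3/2$. Hence $\mathcal G$ is a single eigenspace, of dimension two and of spin $1/2$. ∎

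*Remark.* The proof of Theorem 7 is not specific to $Z=3$, but the constants in our estimates are. We do not treat the three-electron ions between lithium and the regime of large $Z$ covered by [5].

## 3. Verification of (6) and (12)

### 3.1. Verification of (6)

For a polynomial $p$, let
$$I_\mu[p](s)=\int_s^\infty p(r)e^{-\mu(r-s)}dr=\sum_{j\ge0}\frac{p^{(j)}(s)}{\mu^{j+1}} .$$
We have $\chi'(r)=\frac23(2-r)e^{-2r/3}$ and $\chi'(s)+\kappa\chi(s)=\frac16(10s+1)e^{-2s/3}$. Expanding the squares in (4) gives $e^{4s/3}\mathcal E(s)=T_1+T_2+T_3+T_4$, where
$$\begin{aligned}
T_1&=I_{4/3}\big[\tfrac29r^2(2-r)^2+(br^2-r)(r-\tfrac12)^2\big],\\
T_2&=(1-2s)\,I_3\big[\tfrac79r^2(r-2)+(br^2-r)(r-\tfrac12)\big],\\
T_3&=(s-\tfrac12)^2\,I_{14/3}\big[(\tfrac{49}{18}+b)r^2-r\big],\\
T_4&=\tfrac1{72}(10s+1)^2\,I_{14/3}[r^2].
\end{aligned}$$
These are polynomials with rational coefficients, given below to within $10^{-5}$.

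| | $s^4$ | $s^3$ | $s^2$ | $s$ | $1$ |
|---|---|---|---|---|---|
| $T_1$ | $0.30167$ | $-0.64667$ | $-0.00458$ | $-0.19438$ | $-0.14578$ |
| $T_2$ | $-0.63852$ | $1.44444$ | $-0.14580$ | $-0.06947$ | $-0.06947$ |
| $T_3$ | $0.62190$ | $-0.56966$ | $0.11443$ | $0.00187$ | $0.00280$ |
| $T_4$ | $0.29762$ | $0.18707$ | $0.05582$ | $0.00674$ | $0.00027$ |
| sum | $0.58267$ | $0.41519$ | $0.01986$ | $-0.25523$ | $-0.21217$ |

Each coefficient of the sum is smaller than the corresponding coefficient of $Q$ in (5). This proves the first half of (6).

The first four moments of the probability measure $108\,s^2e^{-6s}ds$ are $\frac12,\frac13,\frac5{18},\frac5{18}$. After translation by $r_0=1/32$, they satisfy
$$\langle s\rangle>0.53,\qquad\langle s^2\rangle<0.37,\qquad\langle s^3\rangle<0.32,\qquad\langle s^4\rangle<0.32 .$$
Therefore
$$\langle Q\rangle<(0.59+0.42)\cdot0.32+0.02\cdot0.37-0.25\cdot0.53-0.21=-0.0119,$$
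which is the second half of (6).

### 3.2. Verification of (12)

For a smooth real function $a$ and $\xi\in C_c^\infty(0,\infty)$, expanding $\int|\xi'-a\xi|^2\ge0$ gives
$$\int|\xi'|^2\ge-\int(a'+a^2)|\xi|^2 .$$
We choose
$$a(r)=\frac2r-0.58-\omega(r),\qquad\omega(r)=\frac{0.275\,r+0.4}{r^2+0.3}.$$
Since $0.58^2/2=0.1682$, it suffices to prove the nonnegativity of
$$\frac{0.16}r+\frac{\omega'}2+\Big(\frac2r-0.58\Big)\omega-\frac{\omega^2}2-\frac{0.6}{r(r^2+0.3)} .$$
After multiplication by $r(r^2+0.3)^2$, this expression becomes exactly
$$0.0005\,r^4+0.1426875\,r^3-0.26185\,r^2+0.05665\,r+0.0744 .$$
Coefficient by coefficient, it dominates
$$0.142\,(r-1.12)^2(r+0.39)=0.142\,\big(r^3-1.85\,r^2+0.3808\,r+0.489216\big),$$
which is nonnegative for $r\ge0$. Inequality (12) follows by density.

## Appendix A. Angular averages and hydrogenic integrals

Let $r=|x|$ and $s=|y|$, let $r_<$ and $r_>$ be the smaller and the larger of the two, and let $\vartheta$ be the angle between $x$ and $y$. Averaging over the direction of $y$ gives
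$$\overline{|x-y|}=r_>+\frac{r_<^2}{3r_>}\le r+\frac{s^2}{3r},\tag{A1}$$
$$-\,\overline{|x-y|\cos\vartheta}=\frac{r_<}3\Big(1-\frac{r_<^2}{5r_>^2}\Big)\le\frac s3 .\tag{A2}$$
The average in (A1) is nondecreasing in $r$. For $r<s$, the difference between the two sides of the inequality in (A1) is $(s-r)^3/(3rs)$.

For the $s$ orbitals of $h=-\Delta/2-3/|x|$, the classical formulas [12] give
$$\int|x|\varphi_j^2=\frac{j^2}2,\quad\int|x|^2\varphi_j^2=\frac{j^2(5j^2+1)}{18},\quad W[\varphi\otimes\varphi]=\frac{15}8,\quad W^{-1}[\varphi\otimes\varphi]=\frac{35}{48}.\tag{A3}$$
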